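\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,geometry,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bo}{\mathbb{B}}
\newcommand{\ko}{\mathbb{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cl}{\mathbb{C}l}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

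\title{Lifting Spectral Triples to Generalized Crossed Products\\ and Pimsner Algebras, with Optimal Summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabriel and Grensing lifted Rieffel spectral triples to crossed products by Hilbert bimodules which carry a two-sided Hermitian connexion. We remove both hypotheses. An explicit formula lifts every spectral triple along every bimodule that is finitely generated on both sides, and gives an ordinary spectral triple representing the Kasparov product with the Toeplitz extension. A second construction applies to the Pimsner algebra of any finitely generated Lipschitz correspondence and turns finitely summable triples into $\theta$-summable ones. We bound the eigenvalue counting functions of the lifts, and show by examples that no representative of the Kasparov product does better in general.
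\end{abstract}

\tableofcontents

\section{Introduction}

Let $B$ be a unital $C^*$-algebra with a spectral triple $(H,D)$, and let $E$ be a $C^*$-correspondence over $B$. The Toeplitz extension of the Pimsner algebra $\OO_E$ has a boundary map $\partial_E\colon K^i(B)\to K^{i+1}(\OO_E)$. We call \emph{lift} any spectral triple in the class $\partial_E[D]$. Some lift exists by the theorem of Baaj and Julg \cite{BJ} (see also \cite{MR}), but this gives no control of its form or its spectrum. The problem is to construct a lift $\DD$ which has bounded commutators with the natural generators, and for which the counting function
\[N_\DD(R):=\rank 1_{[-R,R]}(\DD)\]
is as small as possible.

Consider first an automorphism $\alpha$ and an even triple with grading $\gamma$. The obvious candidate on $\ell^2(\Z)\otimes H$ is $D_v\otimes\gamma+1\otimes D$, where $D_v$ is the number operator. It works when $\|[D,\alpha^n(b)]\|$ is bounded in $n$ \cite{BMR,HSWZ,Pat}. Gabriel and Grensing \cite[Theorem 7.4]{GG} extended it to the generalized crossed product $A=B\rtimes_E\Z$ by a Hilbert bimodule. They assume that $D$ is a Dirac--Rieffel operator $\sum\partial_j\otimes\gamma_j$ and that $E$ has a two-sided Hermitian connexion. The latter again forces a uniform bound on the commutators.

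Later work has gone beyond this setting in several directions. Goffeng, Mesland and Rennie \cite{GMR1} represent the extension by an unbounded cycle for bi-Hilbertian bimodules, under two asymptotic assumptions. They obtain lifts for vector bundles twisted by equicontinuous automorphisms. In \cite{GMR2} they treat certain non-isometric automorphisms by logarithmic dampening. When $\|[D,\alpha^n(b)]\|$ grows polynomially, Fries, Goffeng and Masters \cite{FGM} obtain spectral triples of higher order. Exponential growth is allowed by Kaad \cite{Kaad} and Latr\'emoli\`ere \cite{Lat}, whose commutators are twisted.

Our first result gives ordinary spectral triples without any condition on the growth. We keep the Hilbert space and the vertical operator of \cite{GG}. Thus $X=\bigoplus_{n\in\Z}X_n$ is the sum of the spectral subspaces of $A$, and $D_v=n$ on $X_n$. Let $D_n$ be the operator induced by $D$ on $X_n\otimes_BH$ through any Hermitian connexion; no compatibility between these connexions is required. Fix a smooth, odd, nondecreasing function $h$ with $h=0$ on $[0,1]$ and $h=1$ on $[2,\infty)$. We state the even case here; Theorem \ref{Thm:Main} covers both parities.

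\begin{Th}\label{Thm:A}
Let $(H,D)$ be any even spectral triple on $B$, and $E$ any Hilbert bimodule which is finitely generated on both sides. For a suitable function $G$, the operator
\begin{equation}\label{Eqn:Lift}
\DD=D_v\otimes\gamma+\bigoplus_{n\in\Z}\int_{|n|}^\infty h\Big(\frac{D_n}{G(s)}\Big)\,ds
\end{equation}
on $X\otimes_BH$ is a lift of $(H,D)$ to $B\rtimes_E\Z$, and
\begin{equation}\label{Eqn:Count}
N_\DD(R)\le\sum_{|n|\le R}N_{D_n}\big(2G(2R)\big)\qquad(R>0).
\end{equation}
If the commutators of the $D_n$ with the generators are $O(\ell(|n|))$ for a nondecreasing $\ell\ge1$, one may take $G(s)=1+\int_0^s\ell$.
\end{Th}

The only remaining hypothesis on $E$, finite generation, is what makes the resolvent of $D_v$ compact. For an automorphism with $\|[D,\alpha^n(b)]\|=O(|n|^\kappa)$ and $N_D(R)=O(R^p)$, the theorem gives
\begin{equation}\label{Eqn:Poly}
N_\DD(R)=O\big(R^{(\kappa+1)p+1}\big).
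\end{equation}

The introduction of \cite{GG} points to coverings with several leaves and to the Cuntz algebras as cases where lifting is difficult. Our second result includes both (see Theorem \ref{Thm:Pimsner}). It needs no left scalar product. The Lipschitz condition in it says that, in some frame, the left action preserves the elements having bounded commutator with $D$.

\begin{Th}\label{Thm:B}
Let $E$ be a finitely generated Lipschitz correspondence over $B$ whose Toeplitz extension is semisplit, as it is when $B$ is nuclear. Then $(H,D)$ has a lift $\DD$ to $\OO_E$ which has bounded commutators with any prescribed countable family of Lipschitz generators, and such that $N_\DD(R)\le e^{cR}N_D(e^{cR})$ for some $c$ and all $R\ge1$.
\end{Th}

If $D$ is finitely summable, then $\Tr e^{-t|\DD|}<\infty$ for large $t$, so $\DD$ is $\theta$-summable. Semisplitness serves only to define and identify the Kasparov product.

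Neither \eqref{Eqn:Poly} nor the exponential bound can be improved, even if one changes the representation. Below, $u$ is the canonical unitary of a crossed product (see Theorems \ref{Thm:Sharp} and \ref{Thm:Diffeo}).

\begin{Th}\label{Thm:C}
\begin{enumerate}
\item[(a)] For all $p>0$ and $\kappa\ge0$ there are a commutative algebra, a spectral triple and an automorphism as in \eqref{Eqn:Poly}, such that every lift having bounded commutators with the generators satisfies $N_\DD(R)\ge cR^{(\kappa+1)p+1}$ for some $c>0$ and all large $R$.
\item[(b)] Let $\varphi$ be an orientation preserving diffeomorphism of a closed connected spin$^c$ manifold $M$. Suppose that $\varphi$ has a transverse homoclinic point, or an eigenvalue of modulus $>1$ in cohomology. Then every lift of the Dirac operator having bounded commutators with $C^\infty(M)$ and $u$ satisfies $N_\DD(R)\ge e^{cR}$ for some $c>0$ and all large $R$.
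\end{enumerate}
\end{Th}

The bounds are thus optimal for each growth class; we do not determine the best growth for every individual system. The algebras in (b) have traces, so Connes' obstruction to finite summability \cite{Co89} does not apply to them. A link between entropy and summability, in a fixed representation, goes back to Voiculescu \cite{Voi}. Part (b) also restricts the scope of a recent statement in \cite{DGL}; see Remark \ref{Rem:DGL}.

Several of our tools are borrowed. Formula \eqref{Eqn:Lift} is a dampening in the spirit of \cite{GMR2}, with a threshold that moves with $n$. Theorem \ref{Thm:B} combines the exponential formula for boundary maps \cite[Chapter 8]{HR}, a slow rotation as in Berg's technique \cite{Berg}, and word length filtrations as used by Connes \cite{Co89}, \cite[IV.8]{NCG}. Bounding eigenvalues by index pairings is the method of Vafa and Witten \cite{VW}, brought to spectral triples by Moscovici \cite{Mos}.

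\medskip\noindent The plan is the following:
\begin{itemize}
\item Section \ref{Sec:Calculus} contains the estimates for functions of $D_n$.
\item Section \ref{Sec:Review} recalls the algebras and their extension classes, and shows that commutators grow at most exponentially in the Lipschitz case.
\item Sections \ref{Sec:Main} and \ref{Sec:Pimsner} give the two constructions.
\item Section \ref{Sec:Examples} treats examples and proves Theorem \ref{Thm:C}.
\item The appendix identifies the Kasparov products.
\end{itemize}

\section{Connexions and functional calculus}\label{Sec:Calculus}

\subsection{Spectral triples}

The algebra $B$ is separable and unital, and all representations and left actions are unital. A \emph{spectral triple} $(H,D)$ on $B$ consists of a faithful representation on $H$ and a selfadjoint operator $D$ with compact resolvent, such that
\[B_1:=\{b\in B\mid b\dom D\subseteq\dom D\text{ and }[D,b]\text{ is bounded}\}\]
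is dense in $B$. With the norm $\|b\|_1=\|b\|+\|[D,b]\|$, this is a Banach $*$-algebra. It is stable under holomorphic functional calculus, and so are its matrix algebras (see \cite[Sections 2, 3]{GG}). We fix such a triple.

We write all proofs for an even triple with grading $\gamma$; the lifts are then odd. An odd triple is first replaced by $(H\otimes\C^2,D\otimes\sigma_2)$ with $\gamma=1\otimes\sigma_1$, where the $\sigma_j$ are the Pauli matrices. This doubles the counting functions. All auxiliary choices are made before doubling: operators required to be odd for $\gamma$ receive a factor $\sigma_2$, and even ones a factor $1$. The resulting lifts anticommute with $\sigma_3$, which is their grading. This is the convention of \cite[Theorem 7.4]{GG}.

\subsection{Commutator estimates}

Let $S,S'$ be selfadjoint operators with compact resolvent on two Hilbert spaces, and $a$ a bounded operator from the first space to the second. For continuous $f\colon\R\to\R$, let $\delta_f(a)\in[0,\infty]$ be the norm of the form
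\[\langle f(S')v',av\rangle-\langle v',af(S)v\rangle\]
on finite sums of eigenvectors. We write $\delta(a)$ when $f(x)=x$. These vectors form cores. So if $\delta_f(a)$ is finite, then $a$ maps $\dom f(S)$ into $\dom f(S')$ and $\|f(S')a-af(S)\|=\delta_f(a)$. As a function of $f$, the quantity $\delta_f(a)$ satisfies the triangle inequality for pointwise convergent sums and integrals.

\begin{Lem}\label{Lem:Fourier}
If $f'(x)=\int e^{itx}d\mu(t)$ for a finite measure $\mu$, then $\delta_f(a)\le\|\mu\|\,\delta(a)$. In particular $\delta_{h(\cdot/r)}(a)\le C\delta(a)/r$ for all $r>0$, with $C$ depending only on $h$.
\end{Lem}

\begin{proof}
Suppose that $\delta(a)<\infty$. The standard identity
\[f(S')a-af(S)=\int\!\!\int_0^1e^{istS'}(S'a-aS)\,e^{i(1-s)tS}\,ds\,d\mu(t)\]
holds between any two eigenvectors. For the last claim, note that $h'\in C_c^\infty(\R)$.
\end{proof}

A \emph{scale} is a continuous, nondecreasing, unbounded function $G\colon[0,\infty)\to[1,\infty)$. Given a scale, we put
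\[f_n(x):=\int_{|n|}^\infty h\big(x/G(s)\big)\,ds\qquad(n\in\Z).\]
The integrand vanishes once $G(s)\ge|x|$. Hence $f_n$ is continuous and odd, and
\begin{equation}\label{Eqn:fn}
\|f_m-f_n\|_\infty\le|m-n|,\qquad |f_n(x)|\ge s-|n|\quad\text{if }|x|\ge2G(s).
\end{equation}
A \emph{growth function} is a nondecreasing $\ell\colon\N\to[1,\infty)$, extended by $\ell(s):=\ell(\lfloor s\rfloor)$. It defines the scale $G_\ell(s):=1+\int_0^s\ell$.

\begin{Lem}\label{Lem:Abel}
For $G=G_\ell$ we have $\delta_{f_n}(a)\le C\delta(a)/\ell(|n|)$, with $C$ depending only on $h$.
\end{Lem}

\begin{proof}
Let $\psi_r(x):=\int_r^\infty h(x/t)\,dt=r\psi_1(x/r)$. For $x>0$ we have $\psi_1(x)=x\int_0^xh(y)y^{-2}dy$. So $\psi_1$ is smooth, odd, and affine on $[2,\infty)$. Therefore $\psi_1'$ is a constant plus a function in $C_c^\infty(\R)$, and Lemma \ref{Lem:Fourier} gives $\delta_{\psi_r}(a)\le C\delta(a)$ uniformly in $r$.

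We may assume $n\ge0$. Since $G$ has slope $\ell(k)$ on $[k,k+1]$,
\[f_n=\sum_{k\ge n}\frac{\psi_{G(k)}-\psi_{G(k+1)}}{\ell(k)}
=\frac{\psi_{G(n)}}{\ell(n)}-\sum_{k>n}\Big(\frac1{\ell(k-1)}-\frac1{\ell(k)}\Big)\psi_{G(k)}.\]
The sums are finite at each point. The absolute values of the coefficients on the right add up to at most $2/\ell(n)$.
\end{proof}

\subsection{Horizontal operators}

Every finitely generated projective Hilbert $B$-module $Y$ is isomorphic to $eB^d$ for a projection $e\in M_d(B_1)$, and then $Y\otimes_BH=eH^d$. We write $D$ also for its amplification to $H^d$. The operator $eDe\oplus(1-e)D(1-e)$ differs from $D$ by an operator of norm $\|[D,e]\|$. Hence $eDe$ is selfadjoint with compact resolvent, and
\begin{equation}\label{Eqn:Weyl}
N_{eDe}(R)\le d\,N_D\big(R+\|[D,e]\|\big).
\end{equation}

\begin{Def}
A \emph{horizontal operator} for $Y$ is the sum of such an $eDe$ and a bounded, odd, selfadjoint operator.
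\end{Def}

This includes $1\otimes_\nabla D$ for every Hermitian connexion $\nabla$ on $eB_1^d$.

For any Hilbert $B$-module $Y$ and $y\in Y$, let $T_y\colon H\to Y\otimes_BH$ be the map $v\mapsto y\otimes v$. Put $F_D:=D(1+D^2)^{-1/2}$. Following \cite{CS}, we call a bounded selfadjoint operator $Z$ on $Y\otimes_BH$ an \emph{$F_D$-connexion} if all $ZT_y-T_yF_D$ are compact. We call it \emph{locally compact} if all $ZT_y$ are compact. Both properties pass to bounded direct sums.

\begin{Lem}\label{Lem:Horizontal}
Let $S,S'$ be horizontal operators for $Y,Y'$.
\begin{enumerate}
\item[(i)] If $a\colon Y\to Y'$ is a module map, then $\delta_{h(\cdot/r)}(a\otimes1)\to0$ as $r\to\infty$, uniformly for $a$ in compact sets.
\item[(ii)] If $\chi$ is real and continuous with $\chi(\pm\infty)=\pm1$, then $\chi(S)$ is an $F_D$-connexion.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The maps given by matrices over $B_1$ are dense. They satisfy $\delta(a\otimes1)<\infty$, so Lemma \ref{Lem:Fourier} applies to them. The claim follows because the seminorms in question are bounded by $2\|a\|$.

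(ii) The operators $\chi(S)-h(S/r)$ and $F_D-h(D/r)$ are compact for every $r$. Apply (i) to the map $B\to Y$, $b\mapsto yb$.
\end{proof}

\section{Pimsner algebras and generalized crossed products: a review}\label{Sec:Review}

Let $E$ be a $C^*$-correspondence over $B$ which is finitely generated, hence projective, as a right module. Let $\FF_E=\bigoplus_{n\ge0}E^{\otimes n}$ be its Fock module. For $b\in B$ and $\xi\in E$, let $t(b)$ be the left action and $t(\xi)$ the creation operator. They generate the Toeplitz algebra.

We denote by $A=\OO_E$ the quotient defined by Katsura \cite{Katsura}. This is Pimsner's algebra \cite{Pim} when $E$ is full with injective left action, and it is the generalized crossed product $B\rtimes_E\Z$ of \cite{AEE} when $E$ is a Hilbert bimodule. We regard $B$ and $E$ as subsets of $A$, and extend $t$ to $B+E+E^*$ by linearity and $t(\xi^*)=t(\xi)^*$.

The kernel of the quotient map lies in $\ko(\FF_E)$. We thus have a $*$-homomorphism $A\to\bo(\FF_E)/\ko(\FF_E)$, and we call the extension \emph{semisplit} if this map has a unital completely positive lift $s$. That holds when $B$ is nuclear, since $A$ is then nuclear \cite{Katsura}. Stinespring's construction gives a representation of $A$ on a countably generated Hilbert module $X=\FF_E\oplus X^-$ with $PaP=s(a)$, where $P$ is the projection onto $\FF_E$. The class of the extension is $[X,2P-1]\in KK^1(A,B)$, and $\partial_E$ is the Kasparov product with it.

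Suppose that $E$ is a Hilbert bimodule, finitely generated on both sides. Then one can take
\[X=\bigoplus_{n\in\Z}X_n,\qquad X_n=E^{\otimes n},\quad X_{-n}=\bar E^{\otimes n}\quad(n\ge0).\]
These are the spectral subspaces of the gauge action, and $A$ acts by multiplication. The class of the extension is then the \emph{vertical class} $(X,D_v)$ of \cite[Section 7]{GG}.

We put $H_n:=E^{\otimes n}\otimes_BH$ for $n\ge0$, and $H_n:=X_n\otimes_BH$ for all $n\in\Z$ in the bimodule case. An element $a\in B+E+E^*$ acts by blocks $a_{mn}\colon H_n\to H_m$, which vanish for $|m-n|>1$. Once horizontal operators $D_n$ on the $H_n$ are chosen, $\delta_f(a_{mn})$ refers to the pair $D_n,D_m$.

\begin{Def}
The correspondence $E$ is \emph{Lipschitz} if it is equipped with a $B_1$-sub-bimodule $E_1$ which contains a finite frame of $E$ and satisfies $\langle E_1,E_1\rangle\subseteq B_1$. A Hilbert bimodule is \emph{bi-Lipschitz} if, in addition, the conjugate of $E_1$ makes $\bar E$ Lipschitz.
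\end{Def}

\begin{Lem}\label{Lem:Exp}
If $E$ is Lipschitz, there are horizontal operators $D_n$ and constants $\Lambda\ge2$, $C$, $C_a$ such that
\[\delta(a_{mn})\le C_a\Lambda^{|n|},\qquad N_{D_n}(R)\le\Lambda^{|n|}N_D\big(R+C\Lambda^{|n|}\big)\]
for all $a\in B_1+E_1+E_1^*$ and $m,n\ge0$. For a bi-Lipschitz bimodule this holds for all $m,n\in\Z$.
\end{Lem}

\begin{proof}
Let $\xi_1,\dots,\xi_d\in E_1$ be a frame and put $\phi_{ij}(b):=\langle\xi_i,b\xi_j\rangle$. By the closed graph theorem, the maps $\phi_{ij}\colon B_1\to B_1$ have norm at most some $K\ge2$. The tensors $\xi_I=\xi_{i_1}\otimes\dots\otimes\xi_{i_n}$ form a frame of $E^{\otimes n}$. With $\phi_{IJ}:=\phi_{i_nj_n}\circ\dots\circ\phi_{i_1j_1}$ we have
\[\langle\xi_I,b\xi_J\rangle=\phi_{IJ}(b),\qquad\langle\xi_i\otimes\xi_I,\xi\otimes\xi_J\rangle=\phi_{IJ}(\langle\xi_i,\xi\rangle).\]
So $E^{\otimes n}=e_nB^{d^n}$ with $e_n=(\phi_{IJ}(1))$. The entries of $e_n$ and of $a_{mn}$ have norm $O(K^n)$ in $B_1$. The commutators of these matrices with $D$ are therefore $O(\Lambda^n)$, where $\Lambda:=dK$.

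Take $D_n:=e_nDe_n$. Then $D_ma_{mn}-a_{mn}D_n=e_m[D,a_{mn}]e_n$, which gives the first estimate. The second is \eqref{Eqn:Weyl}. In negative degrees we apply the same argument to $\bar E$, whose creation operators are the blocks of the elements of $E^*$.
\end{proof}

\section{The vertical class and the lifting theorem}\label{Sec:Main}

\begin{Th}\label{Thm:Main}
Let $(H,D)$ be a spectral triple of either parity on $B$, and $E$ a Hilbert bimodule which is finitely generated on both sides. Choose any horizontal operators $D_n$ for the $X_n$. Let $\Sigma\subseteq B\cup E$ generate $A=B\rtimes_E\Z$, and assume one of the following:
\begin{enumerate}
\item[(a)] $\Sigma$ is compact or countable;
\item[(b)] there is a growth function $\ell$ with $\delta(a_{mn})\le C_a\ell(|n|)$ for all $a\in\Sigma$ and $m,n\in\Z$.
\end{enumerate}
Then there is a scale $G$ such that \eqref{Eqn:Lift} defines a spectral triple $(X\otimes_BH,\DD)$ on $A$, having bounded commutators with the $*$-algebra generated by $\Sigma$. It satisfies \eqref{Eqn:Count} and represents the Kasparov product of the vertical class with $[D]$. In case (b) one may take $G=G_\ell$.
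\end{Th}

A set as in (a) always exists, so Theorem \ref{Thm:A} follows.

\begin{proof}
\emph{Spectrum.} Let $G$ be any scale. The operator $\DD=\bigoplus_n(n\gamma+f_n(D_n))$ is selfadjoint. As $f_n$ is odd, $\DD^2=\bigoplus_n(n^2+f_n(D_n)^2)$. If $n^2+f_n(x)^2\le R^2$, then $|n|\le R$ and $|n|+|f_n(x)|<2R$. By \eqref{Eqn:fn} this forces $|x|<2G(2R)$. We obtain \eqref{Eqn:Count}, and with it the compactness of the resolvent. The eigenvectors of $\DD$ span the same space as those of the $D_n$. The representation of $A$ is faithful, because $A$ acts faithfully on $X$ and $B$ acts faithfully on $H$.

\emph{Commutators.} Let $a\in\Sigma$. The commutator $[\DD,a]$ is tridiagonal. By \eqref{Eqn:fn}, its $(m,n)$ block has norm at most $2\|a\|+\delta_{f_n}(a_{mn})$. It is thus enough to bound the last term uniformly in $m,n$. In case (b), Lemma \ref{Lem:Abel} does this with $G=G_\ell$.

In case (a) we may suppose $\Sigma$ compact, since a countable set can be rescaled to a null sequence. By Lemma \ref{Lem:Horizontal}(i) there is a scale $G$ such that, for all $k\in\N$,
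\[\delta_{h(\cdot/r)}(a_{mn})\le2^{-k}\qquad(r\ge G(k),\ |n|\le k,\ |m-n|\le1,\ a\in\Sigma).\]
Then $\delta_{f_n}(a_{mn})\le\sum_{k\ge|n|}2^{-k}\le2$.

\emph{Class.} The bounded transform of $\DD$ is $(2P-1)\gamma L+Z$, where
\[L=\bigoplus_n|n|\big(1+n^2+f_n(D_n)^2\big)^{-1/2},\qquad Z=\bigoplus_nf_n(D_n)\big(1+n^2+f_n(D_n)^2\big)^{-1/2}.\]
We have $f_n(\pm\infty)=\pm\infty$. So the positive even operator $L$ is locally compact, and $Z$ is an odd $F_D$-connexion by Lemma \ref{Lem:Horizontal}(ii). Both commute with $P$, and Lemma \ref{Lem:Product} applies.
\end{proof}

\begin{Cor}\label{Cor:Bounds}
\begin{enumerate}
\item[(i)] If $E$ is a bi-Lipschitz bimodule, then $(H,D)$ has a lift \eqref{Eqn:Lift} having bounded commutators with all of $B_1$ and $E_1$, and with $N_\DD(R)\le e^{cR}N_D(e^{cR})$ for some $c$ and all $R\ge1$.
\item[(ii)] Let $\alpha$ be an automorphism with $\|[D,\alpha^n(b)]\|\le C_b\ell(|n|)$ for all $n\in\Z$ and all $b$ in a set generating $B$. Then $(H,D)$ has a lift to $B\rtimes_\alpha\Z$ having bounded commutators with this set and with $u$, and with
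\[N_\DD(R)\le(2R+1)\,N_D\big(2+4R\,\ell(2R)\big).\]
\end{enumerate}
\end{Cor}

\begin{proof}
For (i), use Lemma \ref{Lem:Exp} and $\ell(n)=\Lambda^n$. For (ii), identify $X_n=u^nB$ with $B$ and take $D_n=D$. Then $b_{nn}=\alpha^{-n}(b)$ and $u_{n+1,n}=1$.
\end{proof}

\begin{Rem}
Under the hypotheses of \cite{GG}, the extended connexion constructed there satisfies (b) with $\ell=1$. In that case the undamped operator $\bigoplus D_n$ already has bounded commutators.
\end{Rem}

\section{Lifting to Pimsner algebras}\label{Sec:Pimsner}

For a general correspondence we have no control over the negative part $X^-$ of the vertical cycle. We therefore build a Fredholm module which is trivial outside the Fock space, and then turn it into a spectral triple.

\begin{Th}\label{Thm:Pimsner}
Let $(H,D)$ be a spectral triple of either parity on $B$, and $E$ a Lipschitz correspondence. Let $\Sigma\subseteq B_1\cup E_1$ be a countable set generating $A=\OO_E$. There is a spectral triple $(\HH,\DD)$ on $A$ having bounded commutators with $\Sigma$, such that $N_\DD(R)\le e^{cR}N_D(e^{cR})$ for some $c$ and all $R\ge1$. If the Toeplitz extension is semisplit, it represents $\partial_E[D]$.
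\end{Th}

Put $\HH_+:=\FF_E\otimes_BH=\bigoplus_{n\ge0}H_n$. Suppose we are given a representation $\rho$ of $A$ by even operators on a graded Hilbert space $(\HH,\gamma)$, and an even isometry $J\colon\HH_+\to\HH$. We then write
\[\Delta(a):=\rho(a)J-Jt(a)\qquad(a\in B+E+E^*).\]

\begin{Lem}\label{Lem:Dilation}
There is such a pair $(\rho,J)$, with $\HH$ separable and $\rho$ faithful, for which every $\Delta(a)$ vanishes on $\bigoplus_{n\ge1}H_n$.
\end{Lem}

\begin{proof}
By the theorem of Katsoulis and Kribs \cite{KK}, the quotient map from the Toeplitz algebra to $\OO_E$ is completely isometric on the non-selfadjoint algebra generated by $t(B)$ and $t(E)$. Apply the theorems of Arveson and Stinespring separately to the two graded parts of $\HH_+$. This gives $(\rho,J)$ with $J^*\rho(a)J=t(a)$ for $a\in B\cup E$.

For such $a$ we have $a^*a\in B$ and $t(a^*a)=t(a)^*t(a)$. Hence $\Delta(a)^*\Delta(a)=0$. Next, for $\xi,\eta\in E$,
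\[\rho(\xi^*)Jt(\eta)=\rho(\langle\xi,\eta\rangle)J=Jt(\xi)^*t(\eta).\]
So $\Delta(\xi^*)$ vanishes on $H_n$ for $n\ge1$. Finally, add a faithful representation to $\rho$.
\end{proof}

Take $D_n$ and $\Lambda$ from Lemma \ref{Lem:Exp}, and define
\[\chi_n(x):=\frac1{n+1}\sum_{k=n}^{2n}h(x/\Lambda^k),\qquad Z:=\bigoplus_{n\ge0}\chi_n(D_n),\qquad\Theta:=\gamma+\gamma\cos\pi Z+\sin\pi Z.\]
We have $\chi_n(x)=\pm1$ for $|x|\ge2\Lambda^{2n}$. So the block $\Theta_n$ of $\Theta$ is supported on the spectral subspace $|D_n|\le2\Lambda^{2n}$, and has finite rank. Let $\Pi_k$ be the projection onto the sum of the spectral subspaces $|D_n|\le\Lambda^{3k}$ for $0\le n\le k$.

\begin{Lem}\label{Lem:Theta}
For $a\in B_1+E_1+E_1^*$ and $k\ge1$, we have $\|[\Theta,t(a)](1-\Pi_k)\|\le C_a/k$.
\end{Lem}

\begin{proof}
The function $(n+2)\chi_{n+1}-(n+1)\chi_n$ is a sum of three terms bounded by $1$. Hence $\|\chi_{n+1}-\chi_n\|_\infty\le4/(n+1)$. By Lemmas \ref{Lem:Fourier} and \ref{Lem:Exp},
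\[\delta_{\chi_n}(a_{mn})\le\frac{C_a}{n+1}\sum_{j\ge n}\Lambda^{n-j}\le\frac{2C_a}{n+1}.\]
So the $(m,n)$ block of $[Z,t(a)]$ is $O(1/(n+1))$. The norm of the same block of $[Z^j,t(a)]$ is at most $j$ times as large. Summing the power series, we see that the blocks of $[\Theta,t(a)]$ are $O(1/(n+1))$. This settles the blocks with $n>k$.

Let $n\le k$ and $|m-n|\le1$. Then $\Theta_n(1-\Pi_k)=0$, and
\[\|\Theta_ma_{mn}D_n\|\le\|\Theta_mD_m\|\,\|a_{mn}\|+\|\Theta_m\|\,\delta(a_{mn})=O(\Lambda^{2k}).\]
Therefore $\|\Theta_ma_{mn}(1-\Pi_k)\|=O(\Lambda^{-k})$. Since the operator is tridiagonal, the lemma follows.
\end{proof}

As $Z$ is odd, $\Theta-\gamma$ is a selfadjoint unitary on $\HH_+$. Hence
\begin{equation}\label{Eqn:F}
F:=-\gamma+J\Theta J^*
\end{equation}
is a selfadjoint unitary on $\HH$. For $a\in B+E+E^*$ we have
\begin{equation}\label{Eqn:CommF}
[F,\rho(a)]=J[\Theta,t(a)]J^*+K_a,\qquad K_a:=J\Theta\Delta(a^*)^*-\Delta(a)\Theta J^*.
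\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Pimsner}]
Take $(\rho,J)$ from Lemma \ref{Lem:Dilation}. Then $\rank K_a\le2\rank\Theta_0$. By Lemma \ref{Lem:Theta} and \eqref{Eqn:CommF}, $(\HH,F)$ is a Fredholm module. We now suppress $\rho$.

Let $a_1,a_2,\dots$ be the real and imaginary parts of the elements of $\Sigma$, and fix a dense sequence in $\HH$. Let $U_k$ be the span of the range of $J\Pi_k$, the ranges of $K_{a_1},\dots,K_{a_k}$, and the first $k$ vectors of the sequence. If the original triple is odd, replace $U_k$ by $U_k+\sigma_3U_k$. Each $K_{a_i}$ is skew-adjoint, so it vanishes on the orthogonal complement of its range. Hence
\begin{equation}\label{Eqn:Decay}
\big\|[F,a_i]|_{U_k^\perp}\big\|\le C_i/k\qquad(k\ge i).
\end{equation}

Put $V_0:=0$. Let $V_k$ be the smallest $F$-invariant subspace containing $U_k$, $V_{k-1}$ and $a_iV_{k-i}$ for $1\le i<k$. In the odd case it is $\sigma_3$-invariant, by induction. Since $F^2=1$,
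\[\dim V_k\le2\dim U_k+4\sum_{j<k}\dim V_j.\]
The $U_k$ increase, so $\dim V_k\le5^k\dim U_k$. By Lemma \ref{Lem:Exp}, $\rank\Pi_k\le(k+1)\Lambda^kN_D(C\Lambda^{3k})$. Thus $\dim V_k\le e^{ck}N_D(e^{ck})$ for some $c$.

Let $Q_k$ be the projection onto $V_k\ominus V_{k-1}$. These projections commute with $F$ and add up to $1$. Set
\[\DD:=\sum_{k\ge1}kFQ_k.\]
Then $N_\DD(R)=\dim V_{\lfloor R\rfloor}$, as required. Since $a_i$ is selfadjoint and $a_iV_k\subseteq V_{k+i}$, the block
\[Q_l[\DD,a_i]Q_k=(l-k)FQ_la_iQ_k+kQ_l[F,a_i]Q_k\]
vanishes for $|l-k|>i$. The other blocks are uniformly bounded by \eqref{Eqn:Decay}, because $Q_k\HH\perp U_{k-1}$. So $[\DD,a_i]$ is bounded.

The bounded transform of $\DD$ is a compact perturbation of $F$. In the semisplit case, Proposition \ref{Prop:Class} shows that its class is $\partial_E[D]$.
\end{proof}

\section{Examples}\label{Sec:Examples}

\subsection{Manifolds}

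Let $D$ be a Dirac operator on a closed manifold $M$, so that $B_1=\Lip(M)$. In each of the following cases we take for $E_1$ the Lipschitz sections, and obtain a lift with $N_\DD(R)\le e^{cR}$ for $R\ge1$.
\begin{itemize}
\item A Hermitian line bundle, with left action twisted by any bi-Lipschitz homeomorphism, is a bi-Lipschitz bimodule. Corollary \ref{Cor:Bounds}(i) applies. The quantum Heisenberg manifolds studied in \cite{GG} correspond to translations of the torus.
\item A smooth covering $g\colon M\to M$ gives the correspondence $C(M)$ with $b\cdot\xi\cdot b'=b\,\xi\,(b'\circ g)$ and $\langle\xi,\eta\rangle(x)=\sum_{g(y)=x}\overline{\xi(y)}\eta(y)$. Smooth real functions $\xi_i$ with $\sum\xi_i^2=1$, supported in sets on which $g$ is injective, form a frame. Theorem \ref{Thm:Pimsner} applies.
\item Any Lipschitz map $g\colon M\to M$ and any Hermitian vector bundle give a Lipschitz correspondence with $b\cdot\xi=(b\circ g)\xi$. Again Theorem \ref{Thm:Pimsner} applies. When $M$ is a point, we get the Cuntz algebras.
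\end{itemize}
In the last two cases, let $\Sigma$ contain the coordinates of an embedding $M\subseteq\R^k$. By Fourier inversion, $\DD$ then has bounded commutators with all of $C^\infty(M)$.

\subsection{Index pairings and eigenvalues}

Let $1\le q<\infty$. We call a Fredholm module \emph{$q$-summable over} $\Sigma$ if $[F,a]$ lies in the Schatten class $\mathcal L^q$ for all $a\in\Sigma$. Here $F$ is normalised: $F=F^*$, and $1-F^2$ is a finite rank projection, which is zero in the odd case.

\begin{Lem}\label{Lem:Index}
Let $\DD$ be a spectral triple and $F$ a normalised Fredholm module on $A$. Let $w\in M_k(A)$ be a unitary in the odd case and a projection in the even case. Whenever the norms are finite,
\[|\langle[w],[\DD]\rangle|\le k\,N_\DD\big(\|[\DD,w]\|\big),\qquad|\langle[w],[F]\rangle|\le k\dim\ker F+\|[F,w]\|_q^q.\]
\end{Lem}

\begin{proof}
Put $c:=\|[\DD,w]\|$. In the even case, a vector $v=wv$ in the kernel of $w\DD w$ satisfies $\|\DD v\|=\|[\DD,w]v\|\le c\|v\|$. By the min-max principle, this kernel has dimension at most $kN_\DD(c)$.

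In the odd case let $c'>c$. Let $P_-$, $P_+$, $P'$ be the spectral projections of $\DD$ for $(-\infty,0)$, $[0,\infty)$, $(c',\infty)$. Between eigenvectors one checks that
\[P_-wP'=-\int_0^\infty e^{s\DD}P_-[\DD,w]P'e^{-s\DD}\,ds.\]
So $\|P_-wP'\|\le c/c'<1$. The kernel of $P_+wP_+$ in the range of $P_+$ therefore meets the range of $P'$ trivially, and has dimension at most $kN_\DD(c')$. The same holds for $w^*$. Now let $c'$ decrease to $c$.

For $F$, we have $\|[F,w]v\|\ge\|v\|$ whenever $v$ lies in the corresponding kernel and is orthogonal to $\ker F$, and likewise for $w^*$. The dimension of such a subspace is at most $\|[F,w]\|_q^q$.
\end{proof}

For a crossed product, let $\partial\colon K_*(B\rtimes\Z)\to K_{*+1}(B)$ be the Pimsner--Voiculescu boundary map. It is natural for equivariant homomorphisms, and its image consists of the invariant classes. By associativity of the Kasparov product,
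\begin{equation}\label{Eqn:Adjoint}
\langle z,\partial_E[D]\rangle=\pm\langle\partial z,[D]\rangle.
\end{equation}

\subsection{Optimality for every growth function}

If $N_D(R)=O(R^p)$, Corollary \ref{Cor:Bounds}(ii) gives $N_\DD(R)=O\big(R\,(R\ell(2R))^p\big)$. This is sharp up to rescaling $R$, for every $p$ and $\ell$. The choice $\ell(n)=(1+n)^\kappa$ gives Theorem \ref{Thm:C}(a).

\begin{Th}\label{Thm:Sharp}
Let $p>0$ and let $\ell$ be a growth function. There are a commutative algebra $B$, an even spectral triple with $N_D(R)=O(R^p)$, an automorphism $\alpha$, and a generating set $\Sigma\subseteq B$ with the following properties:
\begin{enumerate}
\item[(i)] $\|[D,\alpha^n(b)]\|\le C_b\ell(|n|)$ for all $b\in\Sigma$ and $n\in\Z$;
\item[(ii)] every lift $\DD$ having bounded commutators with $\Sigma$ and $u$ satisfies $N_\DD(CR)\ge R\,(R\ell(R))^p$ for some $C$ and all $R\ge1$.
\end{enumerate}
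\end{Th}

\begin{proof}
Let $R$ run through $2,4,8,\dots$; by monotonicity it suffices to prove (ii) for these values. Put $\Omega_R:=\Z/3R\Z\times\{+,-\}$ and $\Omega:=\bigsqcup_R\Omega_R$. Let $B$ be the unitization of $c_0(\Omega)$, and let $\alpha$ be induced by adding $1$ to the first coordinate.

Put $\lambda_R:=R\ell(R)$ and $m_R:=\lceil\lambda_R^p\rceil$. On $\C^{m_R}\otimes\C^2$, graded by $\sigma_3$, let $D=\lambda_R\sigma_1$. Let $B$ act on the even and odd parts by evaluation at the points $(2R,+)$ and $(2R,-)$ of $\Omega_R$, respectively. Take the direct sum over $R$. To make the representation faithful, add $\ell^2(\Omega)\otimes\C^2$, with $D=2^k\sigma_1$ at the $k$-th point of $\Omega$. On this last summand $D$ is invertible and commutes with $B$. Since $\lambda_{2R}\ge2\lambda_R$, we have $N_D(\lambda)=O(\lambda^p)$.

Let $q_R$ be the indicator function of $\{0,\dots,R-1\}\times\{+\}\subseteq\Omega_R$, and put $b:=\sum_Rq_R/R$. Let $\Sigma$ consist of $1$, $b$ and the finitely supported functions. The latter have finite orbits under $\alpha$. The function $\alpha^n(b)$ vanishes at $(2R,\pm)\in\Omega_R$ unless $|n|\ge R$. So $\|[D,\alpha^n(b)]\|\le\sup_{R\le|n|}\lambda_R/R\le\ell(|n|)$. This proves (i).

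Let $\DD$ be as in (ii). Choose $\vartheta\in C_c^\infty((\frac12,2))$ with $\vartheta(1)=1$. Then $q_R=\vartheta(Rb)$, so $\|[\DD,q_R]\|=O(R)$ by Fourier inversion. The projection
\[e_R:=\sum_{k=0}^2u^{kR}q_Ru^{-kR}\]
is the indicator function of $\Z/3R\Z\times\{+\}$, and commutes with $u$. By the Leibniz rule, the unitary $w_R:=u^Re_R+1-e_R$ satisfies $\|[\DD,w_R]\|\le CR$. On the other hand, $\partial[w_R]=\pm R[e_R]$ and $\langle[e_R],[D]\rangle=m_R$. Lemma \ref{Lem:Index} and \eqref{Eqn:Adjoint} give $N_\DD(CR)\ge Rm_R$.
\end{proof}

\subsection{Diffeomorphisms}

Let $M$ be a closed connected spin$^c$ manifold of dimension $d\ge1$, with Dirac operator $D$. Let $\varphi$ be an orientation preserving smooth diffeomorphism, and let $A=C(M)\rtimes\Z$ with $ufu^*=f\circ\varphi$.

\begin{Th}\label{Thm:Diffeo}
Suppose that $\varphi^*$ has an eigenvalue of modulus $>1$ on $H^*(M;\C)$, or that a hyperbolic periodic point of $\varphi$ has a transverse homoclinic point.
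\begin{enumerate}
\item[(i)] Every lift $\DD$ of $D$ having bounded commutators with $C^\infty(M)$ and $u$ satisfies $N_\DD(R)\ge e^{cR}$ for some $c>0$ and all large $R$.
\item[(ii)] No Fredholm module representing $\partial_E[D]$ is finitely summable over $C^\infty(M)\cup\{u\}$.
\end{enumerate}
\end{Th}

By Katok's theorem \cite{Katok}, the hypothesis holds whenever $M$ is a surface and $\varphi$ has positive topological entropy.

\begin{proof}
Write $|a|$ for $\|[\DD,a]\|$ in case (i). In case (ii), suppose that $F$ is a $q$-summable representative and write $|a|$ for $\|[F,a]\|_q$.

\emph{A general estimate.} Let $\Omega$ be a compact metrizable space with a homeomorphism $\sigma$. Let $\Psi_R\colon M\to\Omega$, for integers $R\ge1$, be continuous equivariant maps such that $|f\circ\Psi_R|=O(R)$ for each $f$ in a set generating $C(\Omega)$. Let $\omega\in H^d(\Omega;\Q)$ be a $\sigma$-invariant class in sheaf cohomology. We claim that
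\begin{equation}\label{Eqn:Claim}
\Big|\int_M\Psi_R^*\omega\Big|\le CN_\DD(CR)\ \text{ in case (i)},\qquad\Big|\int_M\Psi_R^*\omega\Big|\le CR^q\ \text{ in case (ii)}.
\end{equation}
The Chern character is a rational isomorphism. So, after multiplying $\omega$ by a positive integer, we have $\omega=\operatorname{ch}(y)$ for an invariant class $y\in K^d(\Omega)$. Write $y=\partial z$ with $z\in K_{d+1}(C(\Omega)\rtimes\Z)$. The maps $\Psi_R$ induce homomorphisms $\psi_R\colon C(\Omega)\rtimes\Z\to A$. Since $\Psi_R^*\omega$ has top degree, \eqref{Eqn:Adjoint} and the index theorem give
\[\langle\psi_{R*}z,\partial_E[D]\rangle=\pm\langle\Psi_R^*y,[D]\rangle=\pm\int_M\Psi_R^*\omega.\]
The elements $x$ with $\sup_R|\psi_R(x)|/R<\infty$ form a dense Banach $*$-subalgebra of $C(\Omega)\rtimes\Z$. It is the domain of a closed derivation, and hence stable under holomorphic functional calculus, as are its matrix algebras. So $z$ is represented by a unitary, or by a difference of projections, with entries in this subalgebra. Lemma \ref{Lem:Index} now gives \eqref{Eqn:Claim}.

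It remains to find such data for which the integrals grow exponentially along a sequence of $R$ with bounded gaps.

\emph{The cohomological case.} Suppose that $\varphi^*$ has spectral radius $r>1$ on $H^j(M)$. Take $\Omega=M\times M$, $\sigma=\varphi\times\varphi$ and $\Psi_R(x)=(x,\varphi^Rx)$. A smooth function $f$ of the first or second variable pulls back to $f$ or $u^Rfu^{-R}$, so the $O(R)$ bound holds.

Let $(\eta_i)$ be a basis of $H^j(M;\Q)$ and $(\eta_i')$ its Poincar\'e dual basis. The class $\omega=\sum_i\eta_i'\times\eta_i$ is invariant, because $\varphi$ preserves the intersection form. We have
\[\int_M\Psi_R^*\omega=\Tr\big((\varphi^*)^R|H^j(M)\big).\]
The Vandermonde matrix of the distinct eigenvalues is invertible. Hence there is $c>0$ such that, among any $\dim H^j(M)$ consecutive values of $R$, one gives a trace of modulus at least $cr^R$.

\emph{The homoclinic case.} By the Birkhoff--Smale theorem (see \cite{Rob}), there is a hyperbolic Cantor set $K$ on which $\varphi$ is a transitive subshift of finite type with positive entropy. Moreover $K=\bigcap_{k\in\Z}\varphi^k(U)$ for a compact neighbourhood $U$ of $K$. The number of points in $\Fix(\varphi^R)\cap K$ grows exponentially along the multiples of some integer.

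Orient the unstable bundle over the Cantor set $K$. Choose a smooth function $\theta\colon M\to[-1,1]$, supported in $U$ and locally constant near $K$, whose value at $x\in K$ is $+1$ or $-1$ according as $d\varphi_x$ preserves or reverses this orientation. Put
\[\theta_R:=\prod_{k=0}^{R-1}\theta\circ\varphi^k=(\theta u)^Ru^{-R},\]
so that $|\theta_R|=O(R)$. A fixed point $x$ of $\varphi^R$ has $\theta_R(x)\ne0$ exactly when $x\in K$. It is then nondegenerate, and its index $\operatorname{sign}\det(1-d\varphi^R_x)$ equals $(-1)^\nu\theta_R(x)$, where $\nu$ is the unstable dimension.

We show that there is $\varepsilon>0$, independent of $R$, such that
\begin{equation}\label{Eqn:Clopen}
\operatorname{dist}(x,\varphi^Rx)<\varepsilon\quad\Longrightarrow\quad\theta_R(\varphi x)=\theta_R(x)\in\{0,\pm1\}.
\end{equation}
Choose $\eta>0$ such that $\theta$ is constant on the $2\eta$-ball about each point of $K$. By compactness, every sufficiently fine bi-infinite pseudo-orbit in $U$ stays within $\eta$ of $K$. Let $\varepsilon<\eta$ be small. If $\theta_R(x)\ne0$, then the periodic repetition of $x,\dots,\varphi^{R-1}x$ is such a pseudo-orbit. If $\theta_R(\varphi x)\ne0$, the same holds for $\varphi x,\dots,\varphi^Rx$. In both cases $\theta(x)=\theta(\varphi^Rx)$, and $\theta(\varphi^kx)=\pm1$ for $0\le k\le R$. This proves \eqref{Eqn:Clopen}.

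Now define
\[\Psi_R(x):=\big(x,\varphi^Rx,(\theta_R(\varphi^kx))_{k\in\Z}\big)\in M\times M\times[-1,1]^\Z.\]
Let $\Omega$ be the closure of $\bigcup_R\Psi_R(M)$, and let $\sigma$ be the product of $\varphi\times\varphi$ with the shift. The smooth functions on the two factors $M$ and the coordinates $t_k$ generate $C(\Omega)$, and they satisfy the $O(R)$ bound.

By \eqref{Eqn:Clopen}, the part of $\Omega$ lying over the diagonal of $M\times M$ is the disjoint union of three closed invariant sets $\Omega_{-1},\Omega_0,\Omega_1$, according to the value of $t_0$. The Thom class of the diagonal is invariant under $\varphi\times\varphi$. Its pull-back to $\Omega$ therefore splits uniquely into three invariant classes $\tau_i\in H^d_{\Omega_i}(\Omega;\Q)$ with supports in the $\Omega_i$. Let $\omega$ be the image of $\tau_1-\tau_{-1}$ in $H^d(\Omega;\Q)$. Then $\int_M\Psi_R^*\omega$ is, up to an overall sign, the sum of the indices of the fixed points of $\varphi^R$ in $K$, weighted by $\theta_R$. Hence
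\[\Big|\int_M\Psi_R^*\omega\Big|=\#\big(\Fix(\varphi^R)\cap K\big).\qedhere\]
\end{proof}

\begin{Rem}
For these diffeomorphisms, no choice of horizontal operators $D_n$ makes the undamped operator $D_v\otimes\gamma+\bigoplus D_n$ a lift with bounded commutators on $C^\infty(M)$ and $u$. Indeed, a bounded commutator with $u$ forces $\|D_n-D_0\|=O(|n|)$, and the counting function would then be polynomially bounded.
\end{Rem}

\begin{Rem}\label{Rem:DGL}
Deeley, Goffeng and Lorenzo \cite[Theorem 7]{DGL} state that, for a finitely generated nilpotent group acting on a finite CW-complex, every $K$-homology class of the crossed product has a finitely summable unbounded representative, possibly of higher order. Such a cycle yields a finitely summable Fredholm module over the same algebra \cite[Theorem 2.2]{FGM}. By Theorem \ref{Thm:Diffeo}(ii), for the class and the diffeomorphisms above, that algebra cannot contain both $C^\infty(M)$ and $u$. In particular, the statement cannot hold over the algebra $\Lip(M)\rtimes_{\rm alg}\Z$ which appears in \cite[Theorem 4]{DGL}. We make no claim about other dense subalgebras.
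\end{Rem}

\section{Appendix}

\subsection{A criterion for the Kasparov product}

Let $(X,2P-1)$ be the cycle of Section \ref{Sec:Review}, and put $\epsilon:=2P-1$. We write $T$ for $T\otimes1$ when $T\in\bo(X)$.

\begin{Lem}\label{Lem:Product}
On $X\otimes_BH$, let $Z$ be an odd $F_D$-connexion and $L$ a positive, even, locally compact operator, both commuting with $P$. If $F=\epsilon\gamma L+Z$ defines a Fredholm module over $A$, then it represents $\partial_E[D]$.
\end{Lem}

\begin{proof}
We use the criterion of Connes and Skandalis \cite{CS}, \cite[18.4]{Bla}. It says that a Kasparov module represents the product of $F_1$ and $F_2$ if its operator is an $F_2$-connexion whose graded commutator with $F_1\otimes1$ is positive. Let $e$ be the odd selfadjoint unitary generating $\Cl_1$. The first factor is $(X\otimes\Cl_1,\epsilon\otimes e)$.

In the even case the product module is $(X\otimes_BH)\hat\otimes\Cl_1$. The operator $\epsilon L\hat\otimes e+Z\hat\otimes1$ is a connexion, since $L$ is locally compact. Its graded commutator with $\epsilon\hat\otimes e$ is $2L\hat\otimes1\ge0$. The unitary $v\otimes c\mapsto v\otimes e^{\deg v}c$ carries it to $F\otimes e$ on $(X\otimes_BH)\otimes\Cl_1$, where the first factor is now trivially graded. This is the Kasparov module defined by $F$.

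In the odd case write $L=L'\otimes1$ and $Z=Z'\otimes\sigma_2$. The same verification applies to $\epsilon L'\otimes e_1+Z'\otimes e_2$, where $e_1,e_2$ generate $\Cl_2$. The Morita equivalence $e_j\mapsto\sigma_j$ turns this operator into $F$, with grading $\sigma_3$.
\end{proof}

\subsection{The class of the second construction}

\begin{Prop}\label{Prop:Class}
If the Toeplitz extension is semisplit, the Fredholm module \eqref{Eqn:F} built from Lemma \ref{Lem:Dilation} represents $\partial_E[D]$.
\end{Prop}

\begin{proof}
\emph{Change of dilation.} Call a pair $(\rho,J)$ admissible if, for every $a\in B+E+E^*$, the norm of $\Delta(a)$ on $\bigoplus_{n\ge k}H_n$ tends to $0$ as $k\to\infty$. Then $\Delta(a)\Theta$ is compact, so \eqref{Eqn:F} is a Fredholm module by \eqref{Eqn:CommF} and Lemma \ref{Lem:Theta}. If $(\rho,J)$ and $(\rho',J')$ are admissible, so is $(\rho\oplus\rho',\ J\cos r\oplus J'\sin r)$ for $0\le r\le\pi/2$. This gives an operator homotopy from $F\oplus(-\gamma)$ to $(-\gamma)\oplus F'$. The summands $-\gamma$ are degenerate. Hence the class does not depend on the admissible pair.

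Consider the inclusion $\FF_E\subseteq X$. Each $\Delta(a)$ is then induced by a module map, and
\[\Delta(a)^*\Delta(a)=s(a^*a)-s(a)^*t(a)-t(a)^*s(a)+t(a)^*t(a)\in\ko(\FF_E).\]
So the inclusion $\HH_+\subseteq X\otimes_BH$ is admissible, and we use it from now on. We also see that
\begin{equation}\label{Eqn:Diag}
a-\big(t(a)\oplus a^-\big)\in\ko(X),\qquad a^-:=(1-P)a(1-P).
\end{equation}

\emph{A connexion on the negative part.} By Kasparov's stabilization theorem, there is an odd $F_D$-connexion $Z_0$ of norm at most $1$ on $X^-\otimes_BH$. It commutes with $\ko(X^-)$ modulo compact operators, so $\ko(X^-)[Z_0,a^-]$ consists of compact operators. Kasparov's technical theorem \cite[14.6]{Bla} therefore gives an even operator $0\le\mu\le1$ such that
\[(1-\mu)\ko(X^-),\qquad\mu[Z_0,a^-],\qquad[\mu,Z_0],\qquad[\mu,a^-]\]
are compact for all $a$. Then $Z^-:=\mu^{1/2}Z_0\mu^{1/2}$ is an odd $F_D$-connexion which commutes with all $a^-$ modulo compact operators.

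The operator $Z$ of Section \ref{Sec:Pimsner} is an $F_D$-connexion by Lemma \ref{Lem:Horizontal}(ii). In particular the blocks of $[Z,t(a)]$ are compact. For $a\in B_1+E_1+E_1^*$ they tend to zero, by the proof of Lemma \ref{Lem:Theta}. So $[Z,t(a)]$ is compact. Put $\tilde Z:=Z\oplus Z^-$, an $F_D$-connexion on $X\otimes_BH$.

\emph{A homotopy.} For $\frac12\le r\le1$, consider the selfadjoint unitaries
\[F_r:=\big(\gamma\cos r\pi Z+\sin r\pi Z\big)\oplus\big(-\gamma\cos(1-r)\pi Z^-+\sin(1-r)\pi Z^-\big).\]
They commute with $t(a)\oplus a^-$ modulo compact operators. For $k\in\ko(X)$, the operators $[\tilde Z,k]$ and $(\tilde Z^2-1)k$ are compact. So, for continuous $f$, the class of $f(\tilde Z)k$ modulo compact operators depends only on $f(\pm1)$. It follows that
\[F_rk\equiv(\gamma\cos r\pi+\tilde Z\sin r\pi)\,k\equiv kF_r\]
modulo compact operators. By \eqref{Eqn:Diag}, $(F_r)$ is an operator homotopy of Fredholm modules over $A$.

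The operator $F_1$ is \eqref{Eqn:F}. At the other end,
\[F_{1/2}=\epsilon\gamma\cos\tfrac\pi2\tilde Z+\sin\tfrac\pi2\tilde Z.\]
Here $\cos\frac\pi2\tilde Z$ is positive, even and locally compact, and $\sin\frac\pi2\tilde Z$ is an odd $F_D$-connexion. Both commute with $P$, so Lemma \ref{Lem:Product} completes the proof.
\end{proof}

\end{document}
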